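\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{^\circ}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}[theorem]{Observation}

\title{A short proof that the dilation of the Delaunay triangulation\\
can exceed $1.585$, even in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dilation of a triangulation is the largest factor by which a shortest path
along its edges is longer than the segment joining its ends. Bose, Devroye,
L\"offler, Snoeyink and Verma refuted the conjecture that Delaunay
triangulations have dilation at most $\pi/2$. They gave one construction in
convex position with dilation above $1.5810$, and a more delicate non-convex one
with dilation above $1.5846$. We obtain both results from a single explicit
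convex polygon with dilation above $1.585$, whose analysis comes down to the
triangle inequality and the lengths of three paths. We also give a short proof
of their theorem that large random samples from any density approach the
worst-case dilation.
\end{abstract}

\section{Introduction}

This paper simplifies the proof that Delaunay triangulations can have dilation
greater than $\pi/2$. Let $G$ be a connected graph on a finite set $P$ of points
in the plane, give each edge $uv$ its Euclidean length $\|uv\|$, and write $d_G$
for the shortest-path distance. The \emph{dilation} of $G$, also known as its
\emph{stretch factor}, is the maximum of $d_G(p,p')/\|pp'\|$ over distinct
$p,p'\in P$.

A triangulation of $P$ is \emph{Delaunay} if no point of $P$ lies strictly
inside the circumcircle of any of its triangles. As in~\cite{bdlsv}, points on a
common empty circle may be triangulated in any way. If $P$ is in \emph{general
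position}, with no three points on a line and no four on a circle, the Delaunay
triangulation is unique. We say that $P$ is in \emph{convex position} if every
point is a corner of its convex hull.

Dobkin, Friedman and Supowit~\cite{dfs} showed that Delaunay triangulations have
dilation less than $5.09$. Keil and Gutwin~\cite{kg} lowered this to $2.42$, and
Xia~\cite{xia} to $1.998$. Chew~\cite{chew} approached $\pi/2\approx1.5708$ with
points on one circle, and this was thought to be the worst case until Bose,
Devroye, L\"offler, Snoeyink and Verma~\cite{bdlsv} reached $1.5810$ in convex
position and $1.5846$ without that restriction. Xia and Zhang~\cite{xz} raised
the latter bound to $1.5932$ using chains of disks. Recently Mo, Cheng and Ding
proved an upper bound of $1.5949$~\cite{mcd1} and then announced the exact value
$1.5934986\ldots$, with computer-assisted proofs~\cite{mcd2}; they also report
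an independent proof by Yutong Ai.

The constructions that reach $1.5846$ place points densely along a non-convex
union of disks. Most of the difficulty then lies \emph{outside} the disks, where
the triangulation acquires edges that cut across the reflex corners. Bose
\emph{et al.}\ control these edges with carefully placed shield points, gaps and
fans, and the proof through chains described in~\cite{mcd2} fills the exterior
with a hexagonal grid. One must also choose a triangulation inside each disk,
and pass to a limit as the points become dense.

We show that the bound $1.5846$ needs no exterior. We use three circles, and
omit enough points next to each reflex corner to make the polygon convex. The
length lost is only cubic in the angle of the corner, and the dilation stays
above $1.585$. An ear-cutting argument supplies the diagonals, so we never have
to describe them, and no limit is taken. One example thus proves both lower
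bounds of~\cite{bdlsv}. It does not compete with~\cite{xz,mcd2} for unrestricted
point sets, but it improves the best bound we know of for convex position.
Finally, we prove the theorem of~\cite{bdlsv} on random points, replacing its
first and second moment arguments by the Poisson limit.

Several ingredients come from earlier work. Placing points on three circles and
balancing the competing paths is the method of~\cite{bdlsv}. Our chain of
circles is bent rather than straight; to the best of our recollection such a
mirror-symmetric chain of three disks, with ratio about $1.589$, is among the
examples of Xia and Zhang~\cite{xz}. The idea of choosing diagonals that shorten
no distance from the source appears in~\cite{bdlsv} for semicircles and
in~\cite[Section~3.2]{mcd2} for chains. (The latter article does not include its
proofs, and we have not compared ours with them.) What we contribute is the
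convex example and the short arguments.

\section{One construction with dilation greater than $1.585$}\label{sec:con}

We begin with the observation that lets us ignore diagonals. Given a real
function $h$ on a set of points, call a segment $uv$ \emph{safe} if
$|h(u)-h(v)|\le\|uv\|$.

\begin{obs}\label{obs:ear}
A strictly convex polygon whose sides are safe has a triangulation in which
every edge is safe.
\end{obs}

\begin{proof}
Let the vertices be $u_1,\dots,u_k$, with indices modulo $k$. By induction it
suffices to find one safe diagonal when $k\ge4$. The $k$ numbers
$h(u_{i+2})-h(u_i)$ sum to zero, so in cyclic order some nonnegative one is
followed by a nonpositive one. That is, there are consecutive vertices $a,b,c,d$
with $h(c)\ge h(a)$ and $h(d)\le h(b)$. Then
\begin{align*}
|h(c)-h(a)|+|h(b)-h(d)|
 &=\bigl(h(b)-h(a)\bigr)+\bigl(h(c)-h(d)\bigr)\\
 &\le\|ab\|+\|cd\|\;\le\;\|ac\|+\|bd\|,
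\end{align*}
where the last step is the triangle inequality at the point where $ac$ crosses
$bd$. Hence $ac$ or $bd$ is safe.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=6]
  \draw[gray,dashed] (0,0.59771) circle (0.59771);
  \foreach \s in {1,-1} {
    \begin{scope}[xscale=\s]
      \draw[gray,dashed] (0.12434,0.48429) circle (0.5);
      \draw[thick] (0,0)
        -- plot[domain=1:42,samples=42]
           ({sin(\x+14.4)*cos(\x)},{sin(\x+14.4)*sin(\x)})
        -- (0.5952,0.6525)
        -- plot[domain=57:90,samples=34]
           ({1.19543*sin(\x)*cos(\x)},{1.19543*sin(\x)*sin(\x)});
      \draw[thick] (0,0) -- (0.5952,0.6525);
      \foreach \px/\py in {0/0,0.2655/0.0046,0.6190/0.5573,
                           0.5952/0.6525,0.5460/0.8408,0/1.1954}
        \fill (\px,\py) circle (0.009);
    \end{scope}
  }
  \node[below] at (0,-0.02) {$o$};
  \node[below right] at (0.2655,0.0046) {$v_1$};
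  \node[right] at (0.625,0.5573) {$p=v_{42}$};
  \node[left] at (-0.625,0.5573) {$p'$};
  \node[right] at (0.605,0.66) {$q=v_\beta$};
  \node[left] at (-0.605,0.66) {$q'$};
  \node[right] at (0.555,0.85) {$v_{57}$};
  \node[above] at (0,1.2) {$v_{90}$};
  \node at (0.40,0.25) {$Q_1$};
  \node at (0,0.62) {$Q_2$};
  \node at (-0.40,0.25) {$Q_3$};
\end{tikzpicture}
\caption{The graph $G$ (solid) is a convex polygon with two chords. Each of its
three bounded faces is inscribed in an empty circle (dashed). Three routes lead
from $p$ to the axis of symmetry.}
\label{fig:G}
\end{figure}

\paragraph{The points.}
Measure angles in degrees, and put
\[
\alpha=14.4\dg,\qquad \beta=47.63\dg,\qquad
D=\frac{\sin(\beta+\alpha)}{\sin\beta}=1.195429\ldots.
\]
In polar coordinates $(r,t)$, the equations
\[
C_1\colon\ r=\sin(t+\alpha),\qquad
C_2\colon\ r=D\sin t,\qquad
C_3\colon\ r=\sin(t-\alpha)
\]
describe three circles through the origin $o$, of diameters $1$, $D$ and $1$.
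For $0\dg<t<180\dg$, let $v_t$ be the point with polar angle $t$ whose radius is
the largest of the three right-hand sides. Thus \emph{no $v_t$ is strictly
inside any of the circles}. Divided by $\sin t$, the right-hand sides are
\[
\cos\alpha+\sin\alpha\cot t,\qquad
\cos\alpha+\sin\alpha\cot\beta,\qquad
\cos\alpha-\sin\alpha\cot t .
\]
So $v_t$ lies on $C_1$ for $t\le\beta$, on $C_2$ for
$\beta\le t\le180\dg-\beta$, and on $C_3$ for $t\ge180\dg-\beta$.

Let $P$ consist of
\[
o,\qquad v_1,v_2,\dots,v_{42},\qquad v_\beta,\qquad v_{57},v_{58},\dots,v_{90}
\]
and their mirror images in the $y$-axis, $154$ points in all. Write $p=v_{42}$
and $q=v_\beta$, and let $p'$ and $q'$ be their mirror images. The points of $P$
on $C_i$ span a convex polygon $Q_i$. These three polygons occupy consecutive
wedges at $o$, and meet along $oq$ and $oq'$; see Figure~\ref{fig:G}.

To see that $Q_1\cup Q_2\cup Q_3$ is strictly convex, we need only examine the
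shared vertices $o$, $q$ and $q'$. The angle at $o$ is $178\dg$. The angle of
$Q_1$ at $q$ subtends the arc $-\alpha\le t\le42\dg$ of $C_1$, and the angle of
$Q_2$ at $q$ subtends the arc $57\dg\le t\le180\dg$ of $C_2$. By the inscribed
angle theorem they add up to $56.4\dg+123\dg<180\dg$, and the same holds at
$q'$. Hence $P$ is in convex position and the $Q_i$ tile its convex hull. Since
the three circles are empty, \emph{any} triangulations of $Q_1$, $Q_2$ and $Q_3$
together form a Delaunay triangulation of $P$.

\paragraph{The triangulation.}
Let $G$ be the graph formed by the sides of the three polygons, and let
$h(u)=d_G(p,u)$. Every edge of $G$ is safe. Applying Observation~\ref{obs:ear}
to each $Q_i$, we obtain a Delaunay triangulation $T$ of $P$ all of whose edges
are safe. Summing along a shortest path of $T$ gives
\[
d_T(p,p')\ge h(p')-h(p)=d_G(p,p').
\]

\paragraph{The lengths.}
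A path from $p$ to $p'$ in $G$ meets the $y$-axis at $o$ or at $v_{90}$. By
symmetry, $d_G(p,p')$ is twice the distance in $G$ from $p$ to the nearer of
these two vertices. There are only three simple paths from $p$ that stop on
first reaching the axis. A chord $v_sv_t$ of one of our circles has length
$\sin|s-t|$ times the diameter, so these paths have the following lengths:
\[
\begin{array}{l@{\qquad}l@{\;=\;}l}
p,v_{41},\dots,v_1,o & 41\sin1\dg+\sin15.4\dg & 0.981104\ldots,\\[2pt]
p,q,o & \sin5.63\dg+\sin62.03\dg & 0.981297\ldots,\\[2pt]
p,q,v_{57},\dots,v_{90} & \sin5.63\dg+D\,(\sin9.37\dg+33\sin1\dg)
   & 0.981214\ldots.
\end{array}
\]
On the other hand, $\|pp'\|/2$ is the $x$-coordinate of $p$, namely
$\sin56.4\dg\cos42\dg=0.618981\ldots$.\footnote{To eight decimals:
$\sin1\dg=0.01745241$, $\sin5.63\dg=0.09810399$, $\sin9.37\dg=0.16280937$,
$\sin15.4\dg=0.26555612$, $\sin47.63\dg=0.73880830$, $\sin56.4\dg=0.83292124$,
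$\sin62.03\dg=0.88319329$, $\cos42\dg=0.74314483$.}
Therefore $d_T(p,p')/\|pp'\|>0.9811/0.61899>1.585$, and we have proved the
following.

\begin{theorem}\label{thm:main}
Some set of $154$ points in convex position has a Delaunay triangulation with
dilation greater than $1.585$.
\end{theorem}

Since $1.585>1.5846>1.5810$, this contains both lower bounds of~\cite{bdlsv}. If
one only wants to pass $\pi/2$, the same proof works with $16$ points. Take
$\alpha=13\dg$ and $\beta=47.4\dg$, use $o$ and the points $v_t$ for
$t=1,15,29,42.4,\beta,62,76,90$ with their mirror images, and let $p=v_{42.4}$.
The three paths are then longer than $0.956$, while $\|pp'\|/2<0.608$.

For random points we will need an example without ties, which a routine
perturbation provides.

\begin{theorem}\label{thm:generic}
The set in Theorem~\ref{thm:main} can be chosen in general position as well, so
that its Delaunay triangulation is unique.
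\end{theorem}

\begin{proof}
Call a diagonal $ab$ with incident triangles $abc$ and $abd$ \emph{strict} if
$d$ is strictly outside the circle through $a,b,c$. This condition is symmetric
in $c$ and $d$. By Delaunay's lemma~\cite[Chapter~9]{bcko}, a triangulation is
Delaunay if all its diagonals are strict.

In a Delaunay triangulation of a strictly convex polygon, arbitrarily small
moves of the vertices make every diagonal strict. For a triangle there is
nothing to prove. Otherwise, take a vertex $d$ that belongs to a single triangle
$abd$, and move it slightly to make $ab$ strict. Then apply induction to the
triangulation without $d$, using moves so small that $ab$ stays strict.

Apply this to $T$. Convex position, strictness and dilation above $1.585$ are
all open conditions, so they survive a final small move into general position.
\end{proof}

\section{The dilation for random point sets}

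A large random sample is likely to contain a tiny, isolated, approximate copy of
any given configuration. We use the general setting of~\cite{bdlsv}. Let $L$ be
a measurable real function of finite point sets in $\R^d$, let $L^*$ be a real
number, and suppose the following.
\begin{enumerate}
\item[(i)] $L$ is unchanged when the set is translated or scaled.
\item[(ii)] For each $\eps>0$ there are $\delta>0$ and
$x_1,\dots,x_K\in[0,1]^d$ such that $L\ge L^*-\eps$ on every set made up of one
point from each ball $B(x_j,\delta)$ and finitely many points outside $[0,1]^d$.
\end{enumerate}

\begin{theorem}[Bose \emph{et al.}~\cite{bdlsv}]\label{thm:rnd}
Suppose that {\rm(i)} and {\rm(ii)} hold, and let $X_1,X_2,\dots$ be independent
points with an arbitrary common density $f$ on $\R^d$. For each $\eps>0$, the
probability that $L(\{X_1,\dots,X_n\})\ge L^*-\eps$ tends to $1$ as
$n\to\infty$.
\end{theorem}

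To apply this, let $L$ be the dilation of the Delaunay triangulation. (Take the
smallest value if there are ties, and $1$ for collinear sets.) Condition (i) is
clear. Condition (ii) holds whenever some set $P$ in general position has a pair
$p,p'$ whose distance in its Delaunay triangulation exceeds $L^*\|pp'\|$.
Indeed, shrink $P$ until $L^*\|pp'\|<1/4$ and it fits in the open disk of radius
$1/4$ about the center of the unit square. All these properties persist under
small moves of the points. Now add points outside the square. A Delaunay edge
between two points of $P$ is a chord of an empty circle, so it was already a
Delaunay edge of $P$. A path from $p$ that visits a new point is longer than
$1/4$. So every path from $p$ to $p'$ is still longer than $L^*\|pp'\|$.

By Theorems~\ref{thm:generic} and~\ref{thm:rnd}, the dilation of a random sample
therefore exceeds $1.585$ with probability tending to $1$. As samples are almost
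surely in general position, it in fact converges in probability to the supremum
of the dilation over all sets in general position.

\subsection{Preliminaries}

We use two textbook facts. The first, also used in~\cite{bdlsv}, is Lebesgue's
differentiation theorem~\cite[Chapter~7]{wz}: almost every $y\in\R^d$ is a
\emph{Lebesgue point} of $f$, meaning that
$r^{-d}\int_{B(y,r)}|f(x)-f(y)|\,dx\to0$ as $r\downarrow0$. At such a point,
every bounded measurable set $S$ satisfies
\begin{equation}\label{eq:leb}
n\Pr\{X_1\in y+n^{-1/d}S\}\longrightarrow f(y)\operatorname{vol}(S).
\end{equation}

The second is the Poisson limit of the multinomial distribution. Fix $m$, and
for each $n$ let $A_{n,1},\dots,A_{n,m}$ be disjoint measurable sets with
$n\Pr\{X_1\in A_{n,j}\}\to\mu_j<\infty$. Then the numbers of points
$X_1,\dots,X_n$ in these sets converge jointly in distribution to independent
Poisson variables with means $\mu_1,\dots,\mu_m$.

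\subsection{Proof of Theorem~\ref{thm:rnd}}

Given $\eps$, take $\delta$ and $x_1,\dots,x_K$ from (ii). Choose disjoint balls
$S_j\subseteq B(x_j,\delta)\cap[0,1]^d$, $1\le j\le K$, of a common volume
$s>0$, and let $S_0$ be the rest of the unit cube. Choose $M$ so that the set
$\{y: 1/M\le f(y)\le M\}$ has positive measure. For any $N$, this set contains
distinct Lebesgue points $y_1,\dots,y_N$.

For large $n$ the $N$ cubes $y_i+n^{-1/d}[0,1]^d$ are disjoint. Call the $i$th
cube \emph{good} if its part $y_i+n^{-1/d}S_j$ contains exactly one sample point
for each $j\ge1$, and none for $j=0$. By (i) and (ii), one good cube is enough
to give $L\ge L^*-\eps$. By~\eqref{eq:leb} and the Poisson limit, applied to all
$N(K+1)$ parts,
\[
\lim_{n\to\infty}\Pr\{\text{no cube is good}\}
=\prod_{i=1}^N\Bigl(1-\bigl(sf(y_i)\bigr)^Ke^{-f(y_i)}\Bigr)
\le\bigl(1-(s/M)^Ke^{-M}\bigr)^N .
\]
Since $s$, $K$ and $M$ do not depend on $N$, the right-hand side can be made
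arbitrarily small. \qed

\section{Open problems}

By Theorem~\ref{thm:main} and the result announced in~\cite{mcd2}, the
worst-case dilation for points in convex position lies between $1.585$ and
$1.5935$. We chose our angles to be easy to check, and have not tried to make
longer chains of disks convex in the same way. The question raised
in~\cite{bdlsv}, whether sets in convex position can approach the unrestricted
worst case, remains open as far as we know.

\end{document}
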